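\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\la}{\lambda}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Resolvent estimates from the Poisson kernel]
{Uniform resolvent estimates in constant curvature from the Poisson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the uniform $(L^r,L^s)$ resolvent estimates of Huang
and Sogge for spheres and hyperbolic spaces, in the full range of exponents and
spectral parameters. One argument covers both geometries and all dimensions
$n\ge3$. It rests on the absolute value of an elementary Poisson kernel at
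complex times, and needs no parametrix, stationary phase, oscillatory integral
theorem or previously known restriction estimate.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $n\ge3$. The uniform Sobolev inequality of Kenig, Ruiz and Sogge \cite{KRS}
states that if
\begin{equation}\label{range}
n\bigl(\tfrac1r-\tfrac1s\bigr)=2\quad\text{and}\quad
\tfrac{2n}{n+3}<r<\tfrac{2n}{n+1},
\end{equation}
then
\begin{equation}\label{krs}
\|u\|_{L^s(\R^n)}\le C_{r,s}\|(\Delta_{\R^n}+\zeta)u\|_{L^r(\R^n)},
\qquad u\in C_0^\infty(\R^n),\ \zeta\in\C .
\end{equation}
Huang and Sogge \cite{HS} found the counterparts of \eqref{krs} for the other
complete simply connected manifolds of constant curvature. Our aim is to prove
their two theorems by elementary means.

For $\kappa>0$, the spaces of curvature $\kappa$ and $-\kappa$ are obtained by
dividing the standard metrics of $S^n$ and $\Hn$ by $\kappa$. We write
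$\Delta_{\pm\kappa}$ and $dV_{\pm\kappa}$ for their Laplacians and volume
elements, and we put $\rho=\frac{n-1}2$. In positive curvature the result reads
as follows.

\begin{theorem}[Huang--Sogge]\label{sphere}
Let $r,s$ satisfy \eqref{range}, and let
$\mathcal R=\{\zeta\in\C:\Re\zeta\le(\Im\zeta)^2\}$. There is a constant
$C_{r,s}$ such that for all $\kappa>0$, $\zeta\in\kappa\mathcal R$ and
$u\in C^\infty(S^n)$,
\begin{equation}\label{pos}
\|u\|_{L^s(dV_\kappa)}\le C_{r,s}
\|(\Delta_\kappa-\kappa\rho^2+\zeta)u\|_{L^r(dV_\kappa)} .
\end{equation}
\end{theorem}

In negative curvature, $\zeta$ may lie on the spectrum.

\begin{theorem}[Huang--Sogge]\label{hyperbolic}
Let $r,s$ satisfy \eqref{range}. There is a constant $C_{r,s}$ such that for
all $\kappa>0$, $|\zeta|\ge\kappa$ and $u\in C_0^\infty(\Hn)$,
\begin{equation}\label{neg}
\|u\|_{L^s(dV_{-\kappa})}\le C_{r,s}
\|(\Delta_{-\kappa}+\kappa\rho^2+\zeta)u\|_{L^r(dV_{-\kappa})} .
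\end{equation}
\end{theorem}

For $n=3$, the restriction $|\zeta|\ge\kappa$ is removed in \cite{HS}. A few
extra lines in \S\ref{small} remove it in every dimension.

Condition \eqref{range} describes the open segment of exponents in
\cite[Figure~2]{HS}; on it $1<r<2<s<\infty$. Its second half is written in
\cite{HS} as $\min(|\frac1r-\frac12|,|\frac1s-\frac12|)>\frac1{2n}$, where
$r<2<s$ must be understood. Indeed, either theorem gives \eqref{krs} as
$\kappa\to0$, and \eqref{krs} forces $s>\frac{2n}{n-1}$ and, dually,
$r<\frac{2n}{n+1}$, because outgoing waves decay only like $|x|^{-\rho}$.

The proofs in \cite{HS} use the Hadamard parametrix, asymptotics of zonal
harmonics, and the oscillatory integral theorems of Stein and H\"ormander. On
$\Hn$ they also use an endpoint Stein--Tomas theorem, obtained by analytic
interpolation. Odd and even dimensions are treated separately. Parametrices
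also underlie the earlier results for compact manifolds in
\cite{DKS,BSSY,SY}. On the sphere, the estimates of \cite{HS} for the resolvent
and for the harmonic projections were extended by Ren \cite{Ren} and by Kwon
and Lee \cite{KL}, again through oscillatory integrals. Cuenin \cite{Cu} avoids
parametrices, but he takes Sogge's spectral cluster bounds as input and treats
only $s=r'$. Smith \cite{Sm} reaches certain non-dual exponents through square
function estimates for the wave equation. On $\Hn$, further estimates are due
to Chen and Hassell \cite{CH}, Chen \cite{Ch}, and Germain and L\'eger
\cite{GL}; the last two papers include small $\zeta$ for $s=r'$. The dyadic
argument of \cite{GL} is the closest of these to ours. Its kernel bounds come
from separate formulas for odd and even $n$.

Here is the idea of our proof. Let $P$ be $\sqrt{-\Delta_{S^n}+\rho^2}$ or
$\sqrt{-\Delta_{\Hn}-\rho^2}$. As in \cite{BSSY,HS}, we use
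\begin{equation}\label{wave}
(P^2-w^2)^{-1}=\frac iw\int_0^\infty e^{iwt}\cos tP\,dt,\qquad \Im w>0 .
\end{equation}
However, we first multiply this formula by a Poisson operator $Q_h$ with
$h\approx1/|w|$; on the sphere, $Q_h=e^{-hP}$. The kernel of $Q_h\cos tP$ is an
elementary function, and integrating its \emph{absolute value} in $t$ already
gives the decay that is usually extracted by stationary phase
(Lemma~\ref{key}). The rest of the resolvent is exactly an integral of Poisson
operators at real times (formula \eqref{split}). These have positive kernels,
and fractional integration applies.

The Poisson kernels themselves are classical, as is their continuation to
complex time, which Taylor \cite[Chapter~8]{Ta} uses to compute wave kernels.
The interpolation scheme is that of Tomas \cite{To}, followed by the
off-diagonal step used by Guti\'errez \cite{Gu} and by Bak and Seeger
\cite{BS}; compare also \cite[\S4]{HS}. Our contribution is the observation
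that Lemma~\ref{key} and \eqref{split} supply everything this scheme needs.
Since it relies on exact kernels, the argument is specific to constant
curvature.

Besides basic spectral theory of the Laplacian, we use three textbook facts:
the Riesz--Thorin theorem, Poisson's formulas for the ball and the half-space
(recalled in the appendix), and the Hardy--Littlewood--Sobolev inequality. The
last says that convolution with $|x|^{2-n}$ maps $L^r(\R^n)$ to $L^s(\R^n)$ if
$1<r<s<\infty$ and $n(\frac1r-\frac1s)=2$.

The Poisson operators are introduced in \S2. The interpolation is carried out
in \S3, and both theorems are deduced in \S4. Two routine propositions are
proved in the appendix. Constants $C,c>0$ depend only on $n$ and the Lebesgue
exponents, and $\|\cdot\|_{p\to q}$ is the operator norm from $L^p$ to $L^q$.

\section{Poisson operators for $S^n$ and $\Hn$}

Let $M$ be $S^n$ or $\Hn$, with curvature $\pm1$ and distance $d=d(x,y)$. The
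following notation lets us treat the two together.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccccc}
M&\ell&m_\tau(\la)&\sigma&G&\delta(t)\\ \hline
S^n&\infty&e^{-\tau\la}&\sinh&\R/4\pi\Z&\operatorname{dist}(t,\pi\Z)\\
\Hn&\pi&\sinh((\pi-\tau)\la)/\sinh(\pi\la)&\sin&\R&|t|
\end{array}
\]
On $\Hn$ the spectrum of $P$ is $[0,\infty)$, and $m_\tau(0)$ is defined by
continuity. On $S^n$ the spectrum is $\{\rho,\rho+1,\dots\}\subset\frac12\Z$.
In both cases, therefore, $\cos tP$ is a function of $t\in G$. The function
$\delta$ is even and subadditive on $G$.

For $\la$ in the spectrum of $P$ we have
\begin{equation}\label{ode}
\partial_\tau^2m_\tau=\la^2m_\tau,\qquad m_0=1,\qquad
\lim_{\tau\to\ell}m_\tau=0 .
\end{equation}
The Poisson operators are $Q_\tau=m_\tau(P)$. They are bounded on $L^2$ and
holomorphic in $\tau$ for $0<\Re\tau<\ell$. For real $h\in(0,\ell)$ they
satisfy $0\le Q_h\le I$ and
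\begin{equation}\label{cos}
Q_h\cos tP=\tfrac12(Q_{h+it}+Q_{h-it}).
\end{equation}
The next two propositions are verified in the appendix.

\begin{proposition}\label{kernel}
For $0<\Re\tau<\ell$, the kernel $Q_\tau(x,y)$ equals
\begin{equation}\label{poisson}
\frac{c_n\sinh\tau}{(\cosh\tau-\cos d)^{\rho+1}}\quad\text{on }S^n,
\qquad
\frac{c_n\sin\tau}{(\cosh d-\cos\tau)^{\rho+1}}\quad\text{on }\Hn .
\end{equation}
Here $c_n>0$, and the powers are continued analytically from real $\tau$.
\end{proposition}

\begin{proposition}\label{real}
If $r,s$ satisfy \eqref{range} and $|\varphi(\tau)|\le\tau e^{\tau/2}$ on
$(0,\ell)$, then
\[
\Bigl\|\int_0^\ell\varphi(\tau)Q_\tau\,d\tau\Bigr\|_{r\to s}\le C .
\]
\end{proposition}

At complex times we need just one estimate.

\begin{lemma}\label{key}
For $0<h\le1$ and $x,y\in M$,
\begin{equation}\label{keybound}
\int_G(h+\delta(t))^\rho\,|Q_{h+it}(x,y)|\,dt\le Ch^{-\rho}.
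\end{equation}
On $\Hn$ this remains true with an extra factor $e^{|t|/4}$ in the integrand.
\end{lemma}

\begin{proof}
Let $\tau=h+it$ and $\tau_\pm=\frac12(\tau\pm id)$, and let
$\psi=\sigma'/\sigma$, which is $\coth$ or $\cot$. In both cases the expression
in parentheses in \eqref{poisson} equals $2\sigma(\tau_+)\sigma(\tau_-)$. By
the addition formula,
$\sigma(\tau)=\sigma(\tau_+)\sigma(\tau_-)\bigl(\psi(\tau_+)+\psi(\tau_-)\bigr)$.
Hence
\begin{equation}\label{factor}
|\sigma(\tau)|^\rho\,|Q_\tau(x,y)|
=2^{-\rho-1}c_n\,|\psi(\tau_+)+\psi(\tau_-)|^{\rho+1}.
\end{equation}
Since $|\sinh\tau|^2=\sinh^2h+\sin^2t$ and $|\sin\tau|^2=\sin^2h+\sinh^2t$, we
have
\[
|\sigma(h+it)|\ge c\,(h+\delta(t)).
\]
As $|\sigma'|\le1+|\sigma|$, the same bound at $\tau_\pm$ gives
$|\psi(\tau_\pm)|\le1+C\bigl(h+\delta(\frac{t\pm d}2)\bigr)^{-1}$. So the
integral of \eqref{factor} over any $t$-interval of length $4\pi$ is at most
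$Ch^{-\rho}$, whatever the value of $d$. This proves the lemma on $S^n$.

On $\Hn$ we have the stronger bound $|\sigma(\tau)|\ge c(h+|t|)e^{|t|/2}$.
Since $\rho\ge1$, it gives
$(h+|t|)^\rho e^{|t|/4}\le Ce^{-|t|/4}|\sigma(\tau)|^\rho$, and we may sum over
consecutive intervals of length $4\pi$.
\end{proof}

\section{An estimate of Stein--Tomas type}

Fix $0<h\le1$. For $a\in L^1(G)\cap L^\infty(G)$ put
\[
W[a]=\int_Ga(t)\,Q_h\cos tP\,dt .
\]
Only the size of $a$ matters in the following bound, so sharp cutoffs can be
used in its proof.

\begin{theorem}\label{tomas}
If $r,s$ satisfy \eqref{range}, then
$\|W[a]\|_{r\to s}\le Ch^{-1}\|a\|_\infty$.
\end{theorem}

\begin{proof}
Since $W[a]^*=W[\bar a]$ and \eqref{range} is invariant under
$(r,s)\mapsto(s',r')$, we may assume that $s\ge r'$. Partition $G$ into the sets
\[
E_j=\{t\in G:2^jh\le h+\delta(t)<2^{j+1}h\},\qquad j=0,1,2,\dots,
\]
which have measure $|E_j|\le C2^jh$. It is enough to find
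$\varepsilon=\varepsilon(n,r)>0$ such that
\begin{equation}\label{goal}
\|W[a]\|_{r\to s}\le Ch^{-1}(j+2)2^{-\varepsilon j}
\qquad\text{whenever } |a|\le\mathbf 1_{E_j}.
\end{equation}

For such $a$ we have
\begin{equation}\label{basic}
\|W[a]\|_{2\to2}\le Ch2^j,\qquad
\|W[a]\|_{1\to\infty}\le Ch^{1-n}2^{-\rho j}.
\end{equation}
The first bound follows from the spectral theorem, and the second from
\eqref{cos} and \eqref{keybound}. Let $2\le q<\infty$ and
$\gamma=\frac12-\frac1q$. Interpolating between the two bounds gives
\begin{equation}\label{dual}
\|W[a]\|_{q'\to q}\le Ch^{1-2n\gamma}\,2^{j(1-(n+1)\gamma)}.
\end{equation}

Next we apply a $TT^*$ argument. Write $W[a]=VQ_h^{1/2}$, where
$V=Q_h^{1/2}\int_Ga(t)\cos tP\,dt$. The product formula for cosines shows that
\[
VV^*=W[b],\qquad
b(t)=\tfrac12\int_G\bigl(a(t-t')+a(t+t')\bigr)\overline{a(t')}\,dt' .
\]
Here $|b|\le|E_j|$, and $b$ vanishes outside $E_0\cup\dots\cup E_{j+1}$ because
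$\delta$ is even and subadditive. Applying \eqref{dual} to each
$b\mathbf 1_{E_k}$, we obtain
\[
\|W[a]\|_{2\to q}^2\le\|V\|_{2\to q}^2=\|W[b]\|_{q'\to q}
\le C2^jh\sum_{k=0}^{j+1}h^{1-2n\gamma}\,2^{k(1-(n+1)\gamma)}.
\]
Bounding each term by the largest one gives
\begin{equation}\label{half}
\|W[a]\|_{2\to q}\le C(j+2)^{1/2}h^{1-n\gamma}\,2^{\beta j},\qquad
\beta=\max\bigl\{\tfrac12,\ 1-\tfrac{n+1}2\gamma\bigr\}.
\end{equation}

Finally, take $\theta=2/r'\in(0,1)$ and $q=\theta s\ge2$. Then
\[
\tfrac1r=1-\theta+\tfrac\theta2,\qquad \tfrac1s=\tfrac\theta q,\qquad
1-\theta+\theta\gamma=\tfrac1r-\tfrac1s=\tfrac2n .
\]
So interpolation between \eqref{half}, with weight $\theta$, and the second
bound in \eqref{basic} gives a bound from $L^r$ to $L^s$. In it the exponent of
$h$ is
\[
(1-\theta)(1-n)+\theta(1-n\gamma)=-1,
\]
and the exponent of $2^j$ is
\[
-(1-\theta)\rho+\theta\beta
=\max\bigl\{\tfrac{n+1}2-\tfrac nr,\ -\tfrac1n\bigr\}.
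\]
This is negative because $r<\frac{2n}{n+1}$, and \eqref{goal} follows.
\end{proof}

\section{Uniform resolvent bounds for $S^n$ and $\Hn$}

We now split the resolvent into one operator covered by Proposition~\ref{real}
and one covered by Theorem~\ref{tomas}. Let $\zeta\notin[0,\infty)$ with
$|\zeta|\ge\frac14$. Write $\zeta=z^2=w^2$, where $\Re z\ge0$ and $\Im w>0$. Put
\[
\chi(\tau)=e^{-\tau z}-\omega e^{\tau z},\qquad
\omega=0\ \text{ on }S^n,\qquad\omega=e^{-2\pi z}\ \text{ on }\Hn .
\]
Then $|\chi|\le2$ and $|\chi'|\le2|z|$ on $[0,\ell)$, and $\chi(\pi)=0$ in the
hyperbolic case.

Choose $h\in\{\frac1{4|z|},\frac1{2|z|}\}\subset(0,1]$ so that $|\chi(h)|\ge c$.
This is possible because $|\chi(h)|\ge|e^{-2hz}-\omega|$, and the two values of
$e^{-2hz}$ are at least $\min_{|v|=1}|e^{-v/2}-e^{-v}|>0$ apart. Define the
continuous function
\[
\varphi(\tau)=\frac{\sinh\tau z}z\quad(0\le\tau\le h),\qquad
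\varphi(\tau)=\frac{\sinh hz}z\,\frac{\chi(\tau)}{\chi(h)}\quad(h\le\tau<\ell),
\]
and let $A=\varphi'(h-)-\varphi'(h+)$. Since $h|z|\le\frac12$,
\begin{equation}\label{phi}
|\varphi(\tau)|\le C\tau,\qquad|A|\le C .
\end{equation}

Let $\la$ be in the spectrum of $P$. By \eqref{ode}, the Wronskian
$\varphi\,\partial_\tau m_\tau-\varphi'm_\tau$ has derivative
$(\la^2-\zeta)\varphi m_\tau$ for $\tau\ne h$. It equals $-1$ at $\tau=0$ and
jumps by $Am_h$ at $\tau=h$. It tends to $0$ as $\tau\to\ell$: on $S^n$ because
$\varphi,\varphi'$ are bounded and $\la\ge1$, and on $\Hn$ because
$\varphi(\pi)=m_\pi=0$. Therefore
\[
(\la^2-\zeta)\int_0^\ell\varphi(\tau)m_\tau(\la)\,d\tau=1-Am_h(\la).
\]
Dividing by $\la^2-\zeta$ and using \eqref{wave}, we arrive at
\begin{equation}\label{split}
(P^2-\zeta)^{-1}=\int_0^\ell\varphi(\tau)Q_\tau\,d\tau+\frac{iA}w\,W[a].
\end{equation}
On $\Hn$, $a(t)=e^{iwt}\mathbf 1_{t>0}$. On $S^n$, $a$ is the periodization of
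this function, namely $a(t)=e^{iwt}/(1-e^{4\pi iw})$ for $0\le t<4\pi$. As
$h|w|\ge\frac14$, Proposition~\ref{real} and Theorem~\ref{tomas} yield
\begin{equation}\label{final}
\|(P^2-\zeta)^{-1}\|_{r\to s}\le C(1+\|a\|_\infty).
\end{equation}

\begin{proof}[Proof of Theorems~\ref{sphere} and \ref{hyperbolic}]
First let $\kappa=1$. In both cases the claim is then
\begin{equation}\label{unit}
\|u\|_s\le C\|(P^2-\zeta)u\|_r .
\end{equation}

On $S^n$, let $\zeta\in\mathcal R$ with $|\zeta|\ge\frac14$, so that
$\zeta\notin[0,\infty)$. With $\mu=\Im w$ we have
\[
|w|^2-2\mu^2=\Re\zeta\le(\Im\zeta)^2\le4|w|^2\mu^2 .
\]
Thus $\mu^2\ge|w|^2/(2+4|w|^2)\ge\frac1{12}$. It follows that
$\|a\|_\infty\le(1-e^{-4\pi\mu})^{-1}\le C$, and \eqref{final} gives
\eqref{unit}. If instead $\zeta=z^2$ with $|z|\le\frac12$, then, since $P\ge1$,
\[
(P^2-\zeta)^{-1}=\int_0^\infty\frac{\sinh\tau z}z\,Q_\tau\,d\tau,\qquad
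\Bigl|\frac{\sinh\tau z}z\Bigr|\le\tau e^{\tau/2},
\]
where the quotient means $\tau$ if $z=0$. Now Proposition~\ref{real} gives
\eqref{unit}.

On $\Hn$ we have $\|a\|_\infty\le1$, so \eqref{unit} holds for all
$\zeta\notin[0,\infty)$ with $|\zeta|\ge\frac14$. For fixed $u\in C_0^\infty$
its right side is continuous in $\zeta$, so it holds for
$\zeta\in[\frac14,\infty)$ as well.

Dividing the metric by $\kappa$ multiplies the Laplacian by $\kappa$ and each
$L^p$ norm by $\kappa^{-n/(2p)}$. Since $\frac n{2r}-\frac n{2s}=1$, the
inequalities \eqref{pos} and \eqref{neg} are exactly \eqref{unit} with
$\zeta/\kappa$ in place of $\zeta$, with the same constant.
\end{proof}

\subsection{Small spectral parameters on $\Hn$}\label{small}

Although the theorems do not require it, let us show that \eqref{neg} holds for
all $\zeta\in\C$. By scaling and continuity we may assume that $\kappa=1$,
$\zeta\notin[0,\infty)$ and $|\zeta|\le\frac14$. Take $h=1$ and
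$\chi(\tau)=z^{-1}\sinh((\pi-\tau)z)$. Then $\chi$, $\chi'$ and $1/\chi(1)$ are
uniformly bounded, so \eqref{phi} and \eqref{split} still hold. Only the factor
$1/w$ needs attention.

The kernel $Q_\tau(x,y)$ is a multiple of
$\partial_\tau(\cosh d-\cos\tau)^{-\rho}$, so $\int_\R Q_{1+it}(x,y)\,dt=0$. By
\eqref{cos}, the kernel of $w^{-1}W[a]$ is therefore the sum of the kernels of
$W[a_j]$, where
\[
a_j(t)=\frac{e^{iwt}-1}w\,\mathbf 1_{E_j\cap(0,\infty)}(t),\qquad
|a_j|\le2^{j+1}.
\]
The last assertion of Lemma~\ref{key} gives
$\|W[a_j]\|_{1\to\infty}\le C2^j\exp(-2^j/4)$, while \eqref{half} gives
$\|W[a_j]\|_{2\to q}\le C8^j$. Duality and interpolation as in \S3 now show
that $\sum_j\|W[a_j]\|_{r\to s}\le C$, which proves the claim.

\section{Appendix: The Poisson kernels}

\subsection{Proof of Proposition~\ref{kernel}}

The denominators in \eqref{poisson} do not vanish in the simply connected
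region $0<\Re\tau<\ell$. By analytic continuation against test functions, it is
enough to consider real $\tau$. Up to positive constants, the Poisson kernels
of the unit ball and of the upper half-space in $\R^{n+1}$ are
\[
\frac{1-|X|^2}{|X-y|^{n+1}}\quad(y\in S^n)\qquad\text{and}\qquad
\frac{X_{n+1}}{|X-(y,0)|^{n+1}}\quad(y\in\R^n);
\]
see \cite[Chapter~II]{SW}.

On $S^n$, expand $f=\sum f_k$ in spherical harmonics. Its harmonic extension to
the ball has the value $\sum e^{-k\tau}f_k(x)=e^{\rho\tau}Q_\tau f(x)$ at
$X=e^{-\tau}x$. Since $1-|X|^2=2e^{-\tau}\sinh\tau$ and
$|X-y|^2=2e^{-\tau}(\cosh\tau-\cos d)$, the formula follows.

For $\Hn$ we use the model $\{(x',x_n):x_n>0\}$, in which $dV=x_n^{-n}dx$,
\[
\cosh d=\frac{|x'-y'|^2+x_n^2+y_n^2}{2x_ny_n},\qquad
-P^2=x_n^2\Delta_{x'}+(x_n\partial_{x_n}-\rho)^2 .
\]
Given $f\in C_0^\infty(\Hn)$, extend $y_n^{-\rho}f(y)$ by zero to $\R^n$. Its
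Poisson integral $U$ is smooth on the closed upper half-space. Set
\[
u(\tau,x)=x_n^\rho\,U(X),\qquad X=(x',x_n\cos\tau,x_n\sin\tau),\qquad
0\le\tau\le\pi .
\]
Then $u(0,\cdot)=f$ and $u(\pi,\cdot)=0$. In these cylindrical coordinates
Laplace's equation reads
$\bigl(x_n^2\Delta_{x'}+(x_n\partial_{x_n})^2+\partial_\tau^2\bigr)U=0$, that
is, $\partial_\tau^2u=P^2u$. Also $|X-(y,0)|^2=2x_ny_n(\cosh d-\cos\tau)$, so
Poisson's formula becomes
\[
u(\tau,x)=c_n\int_{\Hn}\frac{\sin\tau}{(\cosh d-\cos\tau)^{\rho+1}}\,
f(y)\,dV(y),\qquad 0<\tau<\pi .
\]

It remains to identify $u$ with $Q_\tau f$. At distance $R\ge1$ from the
support of $f$, the function $u$ and each of its $\tau$-derivatives are
$O(e^{-(\rho+1)R})$, while balls of radius $R$ have volume $O(e^{2\rho R})$.
Hence $u\in C^\infty([0,\pi];L^2)$. As $\Hn$ is complete and
$P^2u=\partial_\tau^2u\in L^2$, each $u(\tau,\cdot)$ lies in the domain of
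$P^2$. By \eqref{ode}, $v=u-Q_\tau f$ solves $\partial_\tau^2v=P^2v$ and
vanishes at $\tau=0$ and $\tau=\pi$. Integration by parts gives
$\int_0^\pi(\|\partial_\tau v\|_2^2+\|Pv\|_2^2)\,d\tau=0$, so $v=0$. \qed

\subsection{Proof of Proposition~\ref{real}}

For real $\tau$ the kernels \eqref{poisson} are positive. If $\tau,d\le1$, they
are at most $C\tau(\tau+d)^{-n-1}$. If $\max(\tau,d)\ge1$, the expression in
parentheses in \eqref{poisson} is comparable to $e^\tau$ on $S^n$ and to $e^d$
on $\Hn$. In that range, then, $Q_\tau(x,y)\le Ce^{-\tau}Q_1(x,y)$; here we use
$\rho\ge1$ on $S^n$ and $\tau<\pi$ on $\Hn$. Since
$\int_0^\infty\tau^2(\tau+d)^{-n-1}d\tau=Cd^{2-n}$ for $n\ge3$, we get
\[
\int_0^\ell|\varphi(\tau)|\,Q_\tau(x,y)\,d\tau
\le Cd^{2-n}\mathbf 1_{d\le1}+CQ_1(x,y).
\]

Both kernels on the right define bounded operators from $L^r$ to $L^s$. For the
first, cover $M$ by unit balls whose doubles have bounded overlap, apply the
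Hardy--Littlewood--Sobolev inequality in normal coordinates on each double, and
sum using $r\le s$. For the second, note that $\|Q_1^{1/2}\|_{2\to2}\le1$ and
$\|Q_1^{1/2}\|_{1\to2}^2=\|Q_1\|_{1\to\infty}<\infty$. By interpolation and
duality, $Q_1^{1/2}$ maps $L^r$ to $L^2$ and $L^2$ to $L^s$, so $Q_1$ maps
$L^r$ to $L^s$. \qed

\end{document}
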